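\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[propo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\PSL{\mathrm{PSL}(2,\R)}
\newcommand\Isom{\mathrm{Isom}}
\newcommand\Lip{\mathrm{Lip}}
\DeclareMathOperator{\artanh}{artanh}

\title[Stretch loci of strict dominations]{Strict dominations whose stretch locus has infinitely many branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every $c\in(0,1)$ there are a Fuchsian representation $j$ and a representation $\rho$ of a closed surface group into $\PSL$ such that the best Lipschitz constant of a $(j,\rho)$-equivariant map is $c$, and the stretch locus has infinitely many branch points on the surface. This disproves the gramination conjecture of Guéritaud and Kassel.
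\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$. Let $j:\Gamma\to\PSL$ be the holonomy of a hyperbolic structure on $S$, and let $\rho:\Gamma\to\PSL$ be any representation. We write $C(j,\rho)$ for the infimum of the Lipschitz constants of the $(j,\rho)$-equivariant maps $\HH^2\to\HH^2$, and we call a map \emph{optimal} if it attains this infimum. When $C(j,\rho)<1$, one says that $j$ strictly dominates $\rho$. The \emph{stretch locus} $E(j,\rho)$ is the set of points at which every optimal map has local Lipschitz constant $C(j,\rho)$. It descends to a closed subset of $S$. A \emph{branch point} of this set is a point near which it is the union of three geodesic segments issuing in distinct directions.

\begin{theorem}\label{th:main}
For every $c\in(0,1)$ there exist a closed oriented surface $S$, a Fuchsian representation $j$ and a representation $\rho$ of $\pi_1(S)$ into $\PSL$ such that $C(j,\rho)=c$ and the image of $E(j,\rho)$ in $S$ has infinitely many branch points.
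\end{theorem}

The stretch locus is well understood when $C(j,\rho)>1$: it is a geodesic lamination. This goes back to Thurston \cite{Thu} when $\rho$ is Fuchsian too, and was extended by Kassel \cite{Kas} and Guéritaud--Kassel \cite{GK}. Daskalopoulos and Uhlenbeck \cite{DU} developed an analytic approach to Thurston's theory. When $C(j,\rho)<1$ the Kirszbraun--Valentine extension theorem no longer preserves the Lipschitz constant, and Guéritaud and Kassel found examples in which the stretch locus is a trivalent graph. They proposed that nothing worse than a mixture of the two pictures can occur. They call \emph{gramination} the union of a finite set $F$ and of a lamination of the complement of $F$, finitely many leaves of which terminate on $F$. For closed surfaces their conjecture reads as follows.

\begin{conjecture}[{\cite[Conjecture 1.4]{GK}}]
If $0<C(j,\rho)<1$ and $E(j,\rho)$ is not empty, then $E(j,\rho)$ is the lift of a gramination of $S$.
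\end{conjecture}

A lamination has no branch point, so a gramination has finitely many. Theorem \ref{th:main} therefore shows that the conjecture fails for every value of the constant. To our knowledge no counterexample was known. Our examples satisfy an exact coincidence of lengths, and we do not decide whether the conjecture holds for generic pairs.

Strict domination is far from exceptional. Every non-Fuchsian $\rho$ is strictly dominated by some Fuchsian $j$, by Guéritaud--Kassel--Wolff \cite{GKW} and Deroin--Tholozan \cite{DT}. By Salein \cite{Sal} and Kassel \cite{Kas}, such pairs are holonomies of closed anti-de Sitter $3$-manifolds, and so are the pairs of Theorem \ref{th:main}.

Proposition \ref{prop:angles}, which motivates our construction, adapts one step of Martin-Baillon's proof of domination for $\mathrm{CAT}(-1)$ targets \cite{MB}. He takes a discrete harmonic map from a triangulation, deduces from harmonicity that the angles at each vertex add up to at least $2\pi$, and builds a domination out of comparison triangles. We work in the borderline case, where the angles add up to exactly $2\pi$, and with an infinite weighted graph. Equality of the angles lets us glue comparison fans in the hyperbolic plane itself, which produces a domination. Harmonicity then forces every other optimal map to stretch the whole graph.

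The graph is a polygonal line that zigzags between two obstacles and is tied to them alternately, at points which accumulate at a geometric rate. At small scales it behaves like an elastic beam in the horn $|y|\le s^4$. This kind of accumulation is familiar in optimal control as Fuller's chattering phenomenon \cite{Ful}. The use of a balanced system of weights as a certificate of optimality is classical in rigidity theory \cite{Con}, and reflection groups already serve as a source of examples in \cite{GK}.

Section \ref{sec:notions} fixes notation. In Section \ref{sec:harm} we describe the harmonic graph and show that it must be stretched. Section \ref{sec:fans} constructs a domination which stretches it, and Section \ref{sec:proof} proves the theorem. Two steps are postponed: the existence of the zigzag (Section \ref{sec:contacts}) and the description of the stretch locus near its vertices (Section \ref{sec:slack}).

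\section{Notions of hyperbolic geometry}\label{sec:notions}

We fix $c\in(0,1)$ for the rest of the paper. Let $Y$ be the hyperbolic plane with all distances multiplied by $1/c$, so that $Y$ has curvature $-c^2$. A map to $\HH^2$ is $c$-Lipschitz exactly when it is $1$-Lipschitz as a map to $Y$, and we always adopt the second point of view.

Distances are written $|xy|$. The local Lipschitz constant $\Lip_x(f)$ is the limit of the Lipschitz constants of $f$ on balls shrinking to $x$. A $1$-Lipschitz map $f$ \emph{stretches} the segment $[xx']$ if $|f(x)f(x')|=|xx'|$. In that case it is isometric on the segment, and $\Lip(f)$ is locally equal to $1$ at each of its points.

For $y\ne y'$ in $Y$, let $\nu(y,y')$ be the unit vector at $y$ pointing to $y'$. The distance is a convex function on $Y\times Y$ \cite[II.2.2]{BH}. Hence, for $z=\exp_yV$ and $z'=\exp_{y'}V'$,
\begin{equation}\label{eq:convex}
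|zz'|\ge|yy'|-\langle V,\nu(y,y')\rangle-\langle V',\nu(y',y)\rangle .
\end{equation}

The next lemma lets us work with a reflection group in place of a surface group.

\begin{lemma}\label{lem:average}
Let $W$ be a group of isometries of $\HH^2$, let $\rho:W\to\Isom(Y)$ be a representation, and let $\Gamma\subset W$ have finite index. For every $\Gamma$-equivariant Lipschitz map $g:\HH^2\to Y$ there is a $W$-equivariant map $\bar g$ with $\Lip(\bar g)\le\Lip(g)$. If $g$ is $1$-Lipschitz, it stretches every segment that $\bar g$ stretches.
\end{lemma}

\begin{proof}
The map $g_w=\rho(w)\circ g\circ w^{-1}$ depends only on the coset $w\Gamma$. Let $\bar g(x)$ be the barycenter of the finitely many points $g_w(x)$. This map is $W$-equivariant. By the contraction property of barycenters \cite{Stu}, the distance $|\bar g(x)\bar g(x')|$ is at most the average of the distances $|g_w(x)g_w(x')|$. Both claims follow.
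\end{proof}

The function $\tanh r-c\coth(cr)$ increases from $-\infty$ to $1-c$ on $(0,\infty)$. Let $a$ be its zero, and put
\[
\tau=\tanh a=c\coth(ca)\in(0,1),\qquad b=1-c^2 .
\]
The derivative of this function at $a$ is $(1-\tau^2)+(\tau^2-c^2)=b$. Geometrically, the curve at distance $a$ from a line of $\HH^2$ has the same curvature $\tau$ as the circle of radius $a$ in $Y$.

In $\HH^2$ we fix a line $\ell$, thought of as horizontal, and a point $o\in\ell$. The two lines perpendicular to $\ell$ at distance $a$ from $o$ are the \emph{walls}: $m_1$ on the left and $m_2$ on the right. In $Y$ we fix a horizontal line $\ell'$ and a point $o'\in\ell'$. Let $q_1$ (on the left) and $q_2$ (on the right) be the points of $\ell'$ at distance $a$ from $o'$. All our maps will collapse the wall $m_i$ to the point $q_i$.

\section{Harmonic polygons}\label{sec:harm}

\subsection{Harmonic vertices}

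Let $f$ map the vertices of a graph to $Y$, adjacent vertices having distinct images, and give the edges positive weights. We say that $f$ is \emph{harmonic} at a vertex $x$, with neighbours $x_k$ and edge weights $w_k$, if
\[
\sum_k w_k\,\nu\bigl(f(x),f(x_k)\bigr)=0 .
\]
This is the critical point equation of a weighted discrete energy, as in \cite{IN,MB}. The following observation dictates the shape of our construction.

\begin{propo}\label{prop:angles}
Let $f:\HH^2\to Y$ be $1$-Lipschitz. Suppose that it stretches finitely many segments $[xx_k]$, listed in cyclic order, and is harmonic at $x$ for some weights. Then $f$ preserves the angle between consecutive segments.
\end{propo}

\begin{proof}
The directions $\nu(f(x),f(x_k))$ do not lie in an open half-plane. As in \cite[Section 3.3]{MB}, the angles between consecutive ones therefore add up to at least $2\pi$. Each is at most the angle of the corresponding sector at $x$, since $f$ is $1$-Lipschitz and stretches both sides. The sectors add up to $2\pi$, so all these inequalities are equalities.
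\end{proof}

We should thus look for two polygonal lines, one in $\HH^2$ and one in $Y$, with the same side lengths and the same angles.

\subsection{Pairs of polygons, contacts}

Consider times $s_1>s_2>\cdots$ tending to $0$ and angles $\kappa_n$ with $\sum|\kappa_n|<\infty$. Let $P:[0,\infty)\to\HH^2$ be the unit speed curve which leaves $o$ vertically upwards, turns right by $\kappa_n$ at time $s_n$, and is geodesic otherwise. It is the limit of the curves obtained by keeping only finitely many turns. Let $Q:[0,\infty)\to Y$ be the curve defined by the same data, starting from $o'$. We call $(P,Q)$ a \emph{pair of polygons}.

For $i=1,2$, let $r_i(s)$ be the distance from $P(s)$ to $m_i$, and let $R_i(s)=|Q(s)q_i|$. Let $\theta_i$ be the angle from the level curve of the distance to $m_i$ to the velocity of $P$, counted positively away from $m_i$. Define $\varphi_i$ in the same way for $Q$ and $q_i$. At time $0$ we have $r_i=R_i=a$ and $\theta_i=\varphi_i=0$. Along each edge, as long as $r_i$ and $R_i$ are positive,
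\begin{equation}\label{eq:ode}
\begin{aligned}
r_i'&=\sin\theta_i, &\qquad \theta_i'&=\tanh(r_i)\cos\theta_i,\\
R_i'&=\sin\varphi_i, &\qquad \varphi_i'&=c\coth(cR_i)\cos\varphi_i .
\end{aligned}
\end{equation}
At time $s_n$ the angles $\theta_1,\varphi_1$ jump by $\kappa_n$, and $\theta_2,\varphi_2$ jump by $-\kappa_n$.

A $1$-Lipschitz map sending $P$ to $Q$ and $m_i$ to $q_i$ can exist only if $R_i\le r_i$. We say that there is a \emph{contact on side $i$} at a given time if $R_i=r_i$ and $\varphi_i=\theta_i$. This condition is not affected by a turn.

\begin{propo}\label{prop:zigzag}
There is a pair of polygons with the following properties.
\begin{enumerate}
\item[(a)] At all times and for $i=1,2$, we have $0<R_i\le r_i$, $|\theta_i|<\pi/2$, $|\varphi_i|<\pi/2$ and $c\coth(cR_i)<1$.
\item[(b)] At each time $s_n$ there is a contact on a side $i(n)$. The angle $\varphi_{i(n)}$ jumps there from $\varphi_n^-$ to $\varphi_n^+$, with $0\le\varphi_n^-<\varphi_n^+<\pi/2$.
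\item[(c)] For $s$ close to $s_n$ we have $R_i(s)<r_i(s)$, unless $s=s_n$ and $i=i(n)$.
\end{enumerate}
\end{propo}

This is proved in Section \ref{sec:contacts}, and we fix such a pair from now on. On the last, infinite edge, \eqref{eq:ode} gives
\begin{equation}\label{eq:artanh}
(\artanh\sin\theta_i)'=\tanh r_i,\qquad(\artanh\sin\varphi_i)'=c\coth(cR_i).
\end{equation}
By (a) both right-hand sides are bounded below by a positive constant. So $\theta_i\to\pi/2$, $\varphi_i\to\pi/2$ and $r_i\to\infty$ as $s\to\infty$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-2.3,0)--(2.3,0) node[right]{$\ell$};
\draw (-2,0)--(-2,2.6) node[above]{$m_1$};
\draw (2,0)--(2,2.6) node[above]{$m_2$};
\draw[thick] (0,0)--(0.02,0.09)--(-0.05,0.23)--(0.1,0.56)--(-0.24,1.3)--(0.25,3) node[above]{$x_0$};
\draw (-0.24,1.3) node[right]{$x_1$}--(-2,1.1) node[left]{$z_1$};
\draw (0.1,0.56)--(2,0.47) node[right]{$z_2$};
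\draw (-0.05,0.23)--(-2,0.19);
\draw (0.02,0.09)--(2,0.075);
\node[below] at (0,0) {$o$};
\begin{scope}[xshift=6.3cm]
\draw (-2.3,0)--(2.3,0) node[right]{$\ell'$};
\draw[thick] (0,0)--(0.02,0.09)--(-0.05,0.23)--(0.1,0.56)--(-0.24,1.3)--(0.25,3) node[above]{$y_0$};
\draw (-0.24,1.3) node[right]{$y_1$}--(-2,0) node[below]{$q_1$};
\draw (0.1,0.56)--(2,0) node[below]{$q_2$};
\draw (-0.05,0.23)--(-2,0);
\draw (0.02,0.09)--(2,0);
\node[below] at (0,0) {$o'$};
\end{scope}
\end{tikzpicture}
\caption{The graph in $\HH^2$ and its image in $Y$ (not to scale).}
\label{fig:graph}
\end{figure}

\subsection{The harmonic graph}

Choose a time $s_*>s_1$ at which $\varphi_1$ and $\varphi_2$ are positive. It will be specified in Section \ref{sec:proof}. Put
\[
x_0=P(s_*),\quad y_0=Q(s_*),\qquad x_n=P(s_n),\quad y_n=Q(s_n)\quad(n\ge1).
\]
Let $z_n$ be the point of $m_{i(n)}$ nearest to $x_n$. Our graph consists of the edges $[x_nx_{n-1}]$ and the \emph{rungs} $[x_nz_n]$, for $n\ge1$ (Figure \ref{fig:graph}). The assignment $x_n\mapsto y_n$, $z_n\mapsto q_{i(n)}$ preserves the lengths of all of them.

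Give $[x_nx_{n-1}]$ the weight $w_n$ and $[x_nz_n]$ the weight $w_n'$, where $w_1=1$ and
\[
w_{n+1}=w_n\frac{\cos\varphi_n^+}{\cos\varphi_n^-},\qquad
w_n'=w_n\cos\varphi_n^+\,(\tan\varphi_n^+-\tan\varphi_n^-).
\]
By (b), all the weights are positive and $w_n\le1$. In a suitable orthonormal frame at $y_n$, the unit vectors pointing to $y_{n-1}$, $y_{n+1}$ and $q_{i(n)}$ are
\[
(\sin\varphi_n^+,\cos\varphi_n^+),\qquad-(\sin\varphi_n^-,\cos\varphi_n^-),\qquad(-1,0).
\]
So the assignment is harmonic at every $x_n$ with $n\ge1$.

\begin{propo}\label{prop:forced}
Let $g:\HH^2\to Y$ be $1$-Lipschitz, with $g(m_i)=\{q_i\}$ for $i=1,2$ and $g(x_0)=y_0$. Then $g$ stretches every edge and every rung.
\end{propo}

\begin{proof}
The point $g(o)$ lies within $a$ of both $q_1$ and $q_2$, so it equals $o'$. Write $g(x_n)=\exp_{y_n}V_n$. Then $V_0=0$ and $|V_n|\to0$. The defects
\[
D_n=|x_nx_{n-1}|-|g(x_n)g(x_{n-1})|,\qquad D_n'=|x_nz_n|-|g(x_n)g(z_n)|
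\]
are nonnegative. By \eqref{eq:convex},
\begin{align*}
D_n&\le\langle V_n,\nu(y_n,y_{n-1})\rangle+\langle V_{n-1},\nu(y_{n-1},y_n)\rangle,\\
D_n'&\le\langle V_n,\nu(y_n,q_{i(n)})\rangle .
\end{align*}
We multiply by the weights and add. Harmonicity cancels the terms in $V_1,\dots,V_N$, leaving
\[
\sum_{n=1}^{N+1}w_nD_n+\sum_{n=1}^{N}w_n'D_n'\le w_{N+1}|V_{N+1}|\le|V_{N+1}| .
\]
The right-hand side tends to $0$, so every defect vanishes.
\end{proof}

\section{Comparison fans}\label{sec:fans}

We now construct a $1$-Lipschitz map which sends $P$ to $Q$. The segments $[Q(s)q_i]$ form a fan in $Y$, and we copy this fan into $\HH^2$.

Let $t\mapsto\gamma^i_s(t)$ be the complete unit speed geodesic with $\gamma^i_s(0)=P(s)$ which makes the same oriented angle with $P$ as $[Q(s)q_i]$ makes with $Q$. Since $P$ and $Q$ turn by the same angles, $\gamma_s^i$ is well defined and continuous in $s$, even at the vertices. The geodesic $\gamma_0^i$ is the line $\ell$. At a contact on side $i$, the geodesic $\gamma^i_s$ is perpendicular to $m_i$.

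We use on this family the coordinates $(s,\varrho)$, where $\varrho=R_i(s)-t$. On the fan in $Y$, we give the coordinates $(s,\varrho)$ to the point of $[Q(s)q_i]$ at distance $\varrho$ from $q_i$.

\begin{lemma}\label{lem:fan}
The geodesics $\gamma^i_s$, for $0\le s\le s_*$, are pairwise disjoint and fill the closed strip $\Sigma_i$ between $\ell$ and $\gamma^i_{s_*}$. Over each edge of $P$, the metrics of $\HH^2$ and $Y$ take the form
\[
d\varrho^2+J^2ds^2\qquad\text{and}\qquad d\varrho^2+\widetilde J^2ds^2 ,
\]
where $J>0$ everywhere and $0\le\widetilde J<J$ for $0\le\varrho<R_i(s)$.
\end{lemma}

\begin{proof}
We drop the index $i$ and put $h=c\coth(cR)\in(0,1)$. The velocity of $P$ has component $-\sin\varphi=-R'$ along $\gamma_s$. So the curves $\varrho=\mathrm{const}$ are orthogonal to the geodesics $\gamma_s$, and the metric has the stated form, with $J$ the normal part of the Jacobi field of the family.

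The value and the derivative of $J$ at $t=0$ depend only on the angle between $\gamma_s$ and the edge, as a function of $s$. They are therefore the same as for the fan in $Y$. This gives
\[
\widetilde J=\cos\varphi\,\frac{\sinh(c(R-t))}{\sinh(cR)},\qquad J=\cos\varphi\,(\cosh t-h\sinh t).
\]
Since $h<1$, we have $J>0$ for all $t\in\R$. The Wronskian $J_t\widetilde J-J\widetilde J_t$ vanishes at $t=0$ and has derivative $bJ\widetilde J>0$ for $0\le t<R$. Hence $\widetilde J<J$ for $0<t\le R$.

The coefficients of $e^t$ and $e^{-t}$ in $J$ are both positive. So both ideal endpoints of $\gamma_s$ move, with nonzero speed, towards the side into which $P$ is heading. The half-planes lying ahead of the $\gamma_s$ are thus strictly nested along each edge. By continuity they are strictly nested for all $s\ge0$, and their boundaries fill the strip.
\end{proof}

Let $U_i$ be the ray $\gamma^i_{s_*}([0,\infty))$, and let $U_i'$ be the line through $y_0$ and $q_i$. The set $\Omega=\Sigma_1\cap\Sigma_2$ is convex, and it is bounded by $\ell$, $U_1$ and $U_2$. Its angle at $x_0$ is
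\begin{equation}\label{eq:angle}
\omega=\pi-\varphi_1(s_*)-\varphi_2(s_*),
\end{equation}
which is also the angle of the triangle $q_1y_0q_2$ at $y_0$.

\begin{propo}\label{prop:dom}
There is a $1$-Lipschitz map $f:\Omega\to Y$ such that $f(P(s))=Q(s)$ for $0\le s\le s_*$, and
\begin{equation}\label{eq:bdry}
f(\ell)\subset\ell',\qquad f(U_i)\subset U_i',\qquad f(m_i\cap\Omega)=\{q_i\}\qquad(i=1,2).
\end{equation}
\end{propo}

\begin{proof}
By Lemma \ref{lem:fan}, $P([0,s_*])$ is a simple arc from $o$ to $x_0$ whose other points are interior to $\Omega$. It cuts $\Omega$ into a left part $\Omega_1$ and a right part $\Omega_2$. The part $\Omega_i$ is bounded by this arc, by $U_i$ and by a half of $\ell$. By connectedness, it consists of points $\gamma_s^i(t)$ with $t\ge0$.

On $\Omega_i$ we define, in the coordinates above,
\[
f(s,\varrho)=(s,\max(\varrho,0)).
\]
Thus $f$ runs along $[Q(s)q_i]$ at unit speed and stops at $q_i$. The two definitions agree on $P$, so $f$ is continuous. It is piecewise smooth in the interior of $\Omega$, where its differential has norm at most $1$ by Lemma \ref{lem:fan}. As $\Omega$ is convex, $f$ is $1$-Lipschitz.

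The first two conditions in \eqref{eq:bdry} are clear. The connected set $m_i\cap\Omega$ misses $P$ because $r_i>0$, so it lies in $\Omega_i$. If $\gamma^i_s(t)$ belongs to it, then $t\ge r_i(s)\ge R_i(s)$, and its image is $q_i$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We first choose $s_*$. On the last edge of the pair of polygons, \eqref{eq:ode} shows that $\cosh(r_i)\cos\theta_i$ and $\sinh(cR_i)\cos\varphi_i$ are positive constants. Since $R_i\le r_i$, there is $K>0$ such that, for large $s$,
\[
\frac\pi2-\theta_i\le Ke^{-r_i},\qquad\frac\pi2-\varphi_i\ge K^{-1}e^{-cr_i}.
\]
Seen from $P(s)$, the wall $m_i$ subtends an angle $O(e^{-r_i})$. So it lies within an angle $O(e^{-r_i})$ of the backward direction of $P$. The geodesic $\gamma_s^i$ makes with that direction the angle $\pi/2-\varphi_i$, which tends to $0$ but is much larger than $e^{-r_i}$. Hence, for large $s$, the lines $\gamma_s^i$ and $m_i$ are ultraparallel, and their common perpendicular has its foot at a point $\gamma_s^i(t)$ with $t>0$. Its other foot is above $\ell$, since $\gamma_s^i$ lies above $\ell$ and $m_i$ is perpendicular to $\ell$.

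The angle \eqref{eq:angle} depends continuously on $s_*$ and tends to $0$. We may therefore take $s_*$ so large that the previous paragraph applies, and such that $\omega=\pi/k$ for an integer $k\ge2$.

Let $N_i$ be the common perpendicular of $m_i$ and $U_i$. The part of $\Omega$ between the walls is a convex polygon with two infinite ends, which $N_1$ and $N_2$ cut off. What remains is a compact convex heptagon $\Pi\subset\Omega$, whose consecutive sides lie on
\[
\ell,\quad m_1,\quad N_1,\quad U_1,\quad U_2,\quad N_2,\quad m_2 .
\]
Its angle at $x_0$ is $\pi/k$, and its six other angles are right. By Poincaré's theorem, the reflections in its sides generate a cocompact Coxeter group $W$ with fundamental domain $\Pi$.

We define $\rho:W\to\Isom(Y)$ on these generators as follows.
\begin{itemize}
\item The reflection in $\ell$ goes to the reflection in $\ell'$.
\item The reflection in $m_i$ goes to the half-turn about $q_i$.
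\item The reflection in $N_i$ goes to the identity.
\item The reflection in $U_i$ goes to the reflection in $U_i'$.
\end{itemize}
The Coxeter relations are satisfied. Indeed, the half-turn about $q_i\in\ell'$ commutes with the reflection in $\ell'$, the identity commutes with everything, and the lines $U_1'$ and $U_2'$ meet at the angle $\pi/k$.

By \eqref{eq:bdry}, the map $f$ sends each side of $\Pi$ into the fixed set of the corresponding isometry of $Y$. So $f|_\Pi$ extends to a $W$-equivariant $1$-Lipschitz map $\HH^2\to Y$.

By Selberg's lemma, $W$ has a torsion-free subgroup $\Gamma$ of finite index such that both $\Gamma$ and $\rho(\Gamma)$ preserve orientation. Let $S=\Gamma\backslash\HH^2$, let $j$ be the inclusion of $\Gamma$ in $\PSL$, and restrict $\rho$ to $\Gamma$. We have just seen that $C(j,\rho)\le c$.

Let $g:\HH^2\to Y$ be any $\Gamma$-equivariant Lipschitz map, and let $\bar g$ be given by Lemma \ref{lem:average}. Equivariance under $W$ forces $\bar g(m_i)=\{q_i\}$ and $\bar g(x_0)=y_0$. The walls are at distance $2a=|q_1q_2|$, so $\Lip(g)\ge\Lip(\bar g)\ge1$. This proves that $C(j,\rho)=c$.

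If $g$ is optimal, then $\bar g$ stretches all edges and rungs by Proposition \ref{prop:forced}. So does $g$, by Lemma \ref{lem:average}. Therefore
\begin{equation}\label{eq:contains}
[x_nx_{n-1}]\cup[x_nx_{n+1}]\cup[x_nz_n]\subset E(j,\rho)\qquad\text{for all }n\ge1 .
\end{equation}

It remains to see that $E(j,\rho)$ contains nothing else near $x_n$. We prove the following in Section \ref{sec:slack}.

\begin{propo}\label{prop:slack}
Let $x=\gamma^i_s(t)\in\Omega_i$, with $0<s<s_*$ and $0<t<R_i(s)<r_i(s)$. There is a $1$-Lipschitz map $\hat f:\Omega\to Y$ which satisfies \eqref{eq:bdry} and has $\Lip_x(\hat f)<1$.
\end{propo}

Like $f$, such a map gives an optimal equivariant map. So $x\notin E(j,\rho)$ whenever $x$ is as in the proposition and is interior to $\Pi$.

The points $x_n$ lie above $\ell$ and converge to $o$, which is interior to a side of $\Pi$. Thus $x_n$ is interior to $\Pi$ for large $n$. A point near $x_n$ and not on $P$ is of the form $\gamma_s^i(t)\in\Omega_i$, with $s$ near $s_n$ and $t>0$ small. By Proposition \ref{prop:zigzag}(c), it satisfies the hypotheses of Proposition \ref{prop:slack} unless it lies on the rung $[x_nz_n]$. Together with \eqref{eq:contains}, this shows that $x_n$ is a branch point of $E(j,\rho)$.

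The projection $\HH^2\to S$ is injective near $o$, so these branch points have infinitely many distinct images in $S$. This proves Theorem \ref{th:main}.\qed

\section{Infinitely many contacts}\label{sec:contacts}

This section proves Proposition \ref{prop:zigzag}. Until its last subsection, we treat \eqref{eq:ode} as an abstract differential equation in eight real variables. A \emph{turn} adds the same number to $\theta_1$ and $\varphi_1$, and subtracts it from $\theta_2$ and $\varphi_2$.

\begin{lemma}\label{lem:leave}
Suppose that a solution of \eqref{eq:ode} satisfies $r_i=R_i\ge a$ and $0\le\theta_i=\varphi_i<\pi/2$ at some time. If no turn is made, then $a<R_i<r_i$ and $0<\varphi_i<\theta_i<\pi/2$ at all later times.
\end{lemma}

\begin{proof}
Both angles increase and stay below $\pi/2$, so $r_i$ and $R_i$ become larger than $a$. Then $\tanh r_i>\tau>c\coth(cR_i)$. By \eqref{eq:artanh} we get $\theta_i>\varphi_i$, hence $r_i'>R_i'$.
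\end{proof}

\subsection{The rescaled equation}

For a scale $\sigma>0$, put
\[
Z_i^\sigma=\left(\frac{r_i-R_i}{b\tau\sigma^4},\ \frac{\theta_i-\varphi_i}{b\tau\sigma^3},\ \frac{r_i-a}{\tau\sigma^2},\ \frac{\theta_i}{\tau\sigma}\right).
\]
As long as $Z_i^\sigma$ stays in a fixed bounded set, Taylor expansion of \eqref{eq:ode} gives
\begin{align*}
(r_i-R_i)'&=(\theta_i-\varphi_i)+O(\sigma^5), & r_i'&=\theta_i+O(\sigma^3),\\
(\theta_i-\varphi_i)'&=b\,(r_i-a)+O(\sigma^4), & \theta_i'&=\tau+O(\sigma^2).
\end{align*}
The lower left equation is where the choice of $a$ enters.

Write $s=\sigma(1+t)$ with $0\le t\le5$. By Gronwall's lemma, for bounded initial data and in the absence of turns,
\begin{equation}\label{eq:model}
Z_i^\sigma=(F_i,F_i',F_i'',F_i''')(t)+O(\sigma^2),
\end{equation}
where $F_i$ is the polynomial with $F_i''''=1$ that has the same initial data at $t=0$. We abbreviate by $Z_i(s)$ the value of $Z^s_i$ at time $s$. Put
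\[
e=\left(\tfrac1{12},\tfrac13,1,2\right),\qquad\Delta(s)=Z_1(s)+Z_2(s)-e .
\]
The vector $e$ is the $3$-jet of $(1+t)^4/12$ at $t=0$. A turn changes only the last coordinates of $Z_1$ and $Z_2$, and it leaves $\Delta$ unchanged.

The difference $F_1+F_2-(1+t)^4/12$ is the cubic polynomial whose $3$-jet at $0$ is $\Delta(\sigma)$. For $0\le p\le3$, its derivative of order $p$ is at most $\|\Delta(\sigma)\|(1+t)^{3-p}$ in absolute value, where $\|\cdot\|$ is the sup norm. Passing from the scale $\sigma$ to the scale $\sigma(1+t)$ divides this derivative by $(1+t)^{4-p}$. Hence
\begin{equation}\label{eq:contract}
\|\Delta(\sigma(1+t))\|\le\frac{\|\Delta(\sigma)\|}{1+t}+O(\sigma^2).
\end{equation}

\subsection{From one contact to the next}

\begin{definition}
Let $\delta>0$. A \emph{good contact} on side $i$ at time $s$ is a state with $\|\Delta(s)\|\le\delta$ and
\[
Z_i(s)=(0,0,v,\mu_0),\qquad0\le v\le\tfrac18,\quad0\le\mu_0\le1 .
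\]
\end{definition}

\begin{lemma}\label{lem:step}
There are $\delta\in(0,\frac1{12})$ and $\sigma_0>0$ with the following property. After a good contact on side $i$ at a time $\sigma\le\sigma_0$, one can make a turn which changes the last coordinate of $Z_i$ to some $\mu\in[3,4]$, so that the resulting solution has a good contact on the other side at a time $\sigma'\in[4\sigma,6\sigma]$. Moreover $R_1\le r_1$ and $R_2\le r_2$ on $[\sigma,\sigma']$.
\end{lemma}

\begin{proof}
By symmetry we take $i=1$. We first solve the model problem, in which $\Delta(\sigma)=0$ and there is no error term in \eqref{eq:model}. Then
\[
F_1=\frac{vt^2}2+\frac{\mu t^3}6+\frac{t^4}{24},\qquad
F_2=\frac{(1+t)^4}{12}-F_1=\frac{t^3}6\bigl(G(t)-\mu\bigr),
\]
where
\[
G(t)=\frac1{2t^3}+\frac2{t^2}+\frac{3(1-v)}t+2+\frac t4 .
\]
The function $G$ is strictly convex on $(0,\infty)$. Its minimum is attained at the positive root $t_v$ of
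\[
t^4-12(1-v)t^2-16t-6 .
\]
For $0\le v\le\frac18$ this polynomial is negative at $3.8$ and positive at $4.1$, so $3.8<t_v<4.1$. The minimum $\mu_v=G(t_v)$ satisfies
\[
3<2+\sqrt{3(1-v)}<\mu_v\le G(4)<4 .
\]
Thus $\min_{[0,5]}F_2$ is positive for $\mu=3$ and negative for $\mu=4$. It vanishes only for $\mu=\mu_v$, and is then attained only at $t_v$.

For $\mu=\mu_v$ and $t=t_v$, the last two coordinates of $Z_2$ at the new scale are
\begin{equation}\label{eq:new}
\begin{aligned}
\frac{F_2''(t)}{(1+t)^2}&=\frac{t^3G''(t)}{6(1+t)^2}=\frac1{t^2}-\frac v{(1+t)^2}\in\left(\frac1{20},\frac1{14}\right),\\
\frac{F_2'''(t)}{1+t}&=\frac{2+t-\mu}{1+t}\in(0,1).
\end{aligned}
\end{equation}

We return to the true equation. If $\delta$ and $\sigma$ are small, then by \eqref{eq:model} the minimum of $r_2-R_2$ on $[\sigma,6\sigma]$ is positive for $\mu=3$ and negative for $\mu=4$. Choose $\mu\in(3,4)$ for which it vanishes, and a time $\sigma'=\sigma(1+t)$ at which it is attained.

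By compactness and the uniqueness in the model problem, $(\mu,t)$ is as close as we wish to $(\mu_v,t_v)$, uniformly in $v$, once $\delta$ and $\sigma$ are small. In particular $3<t<5$. So $(r_2-R_2)'$ vanishes at $\sigma'$, which gives $\theta_2=\varphi_2$. This is a contact on side $2$. By \eqref{eq:new}, the last two coordinates of $Z_2(\sigma')$ lie in $[0,\frac18]$ and $[0,1]$ respectively.

Fix $\delta$ so that all this holds for every sufficiently small $\sigma$. By \eqref{eq:contract} we have $\|\Delta(\sigma')\|\le\delta/4+O(\sigma^2)$, which is at most $\delta$ if $\sigma_0$ is small. The new contact is therefore good. Finally, $R_2\le r_2$ on $[\sigma,\sigma']$ by the choice of $\mu$, and $R_1\le r_1$ by Lemma \ref{lem:leave}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:zigzag}}

Start from any good contact at a very small time, and apply Lemma \ref{lem:step} repeatedly until the time exceeds $\sigma_0/6$. Number the contacts backwards from the last one. As the starting time tends to $0$, the number of contacts tends to infinity. The rescaled data of a good contact and the parameter $\mu$ range over compact sets.

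A diagonal argument now gives a solution on an interval $(0,s_0]$, where $\sigma_0/6\le s_0\le\sigma_0$. It has good contacts, on alternating sides $i(n)$, at times $s_0>s_1>\cdots$ with $4\le s_n/s_{n+1}\le6$. It satisfies $R_i\le r_i$ throughout. At $s_n$, for $n\ge1$, it makes a turn $\kappa_n$ which takes $\varphi_{i(n)}=\theta_{i(n)}$ from a value in $[0,\tau s_n]$ to a value in $[3\tau s_n,4\tau s_n]$. In particular $\sum|\kappa_n|<\infty$. We extend the solution to $(0,\infty)$ without making a turn at $s_0$ or later.

On $(0,s_0]$ we have
\begin{equation}\label{eq:small}
r_i=a+O(s^2),\qquad R_i=a+O(s^2),\qquad\theta_i=O(s),\qquad\varphi_i=O(s),
\end{equation}
with constants that do not grow when $\sigma_0$ is decreased. Since $c\coth(ca)<1$, property (a) holds on $(0,s_0]$ if $\sigma_0$ is small, and so does (b). For $s>s_0$, property (a) follows from Lemma \ref{lem:leave}, applied to side $i(1)$ at time $s_1$ and to side $i(0)$ at time $s_0$.

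At a good contact on one side, $r_i-R_i$ is positive on the other side, because $\delta<\frac1{12}$. So for each $i$ the function $r_i-R_i$ is positive at one end of every interval $[s_{n+1},s_n]$, $n\ge0$. It is real analytic on this closed interval, so it has finitely many zeros there. This gives (c).

Finally, let $(P,Q)$ be the pair of polygons with turns $\kappa_n$ at the times $s_n$, $n\ge1$. Its functions $r_i,\theta_i,R_i,\varphi_i$ satisfy \eqref{eq:ode} with the same jumps as our solution. By \eqref{eq:small} they also have the same limit at $s=0$. The difference of the two solutions is continuous, so it vanishes by Gronwall's lemma. Thus $(P,Q)$ has properties (a), (b) and (c).\qed

\section{Slack away from the graph}\label{sec:slack}

We prove Proposition \ref{prop:slack} by slowing $f$ down along the geodesics near $x$. This is possible because, along them, $f$ reaches $q_i$ before the wall is met.

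Let $(\bar s,\bar\varrho)$ be the coordinates of $x$, so that $0<\bar\varrho<R_i(\bar s)<r_i(\bar s)$. Choose a compact interval $I\subset(0,s_*)$ with $\bar s$ in its interior, and numbers $\varrho_1>\bar\varrho$ and $\eta>0$, such that
\[
\varrho_1<R_i(s)<r_i(s)-\eta\qquad\text{for all }s\in I .
\]
Let $\chi$ be a smooth function supported in $I$ with $\chi(\bar s)>0$. On the region $\mathcal R=\{s\in I,\ -\eta\le\varrho\le\varrho_1\}$ of $\Omega_i$, put
\[
\hat\varrho=\varrho+\varepsilon\chi(s)^2(\varrho_1-\varrho)^2,\qquad\hat f(s,\varrho)=(s,\max(\hat\varrho,0)).
\]
Elsewhere put $\hat f=f$. For small $\varepsilon>0$, we have $\hat\varrho<0$ when $\varrho=-\eta$, and $\hat\varrho<R_i(s)$ on $\mathcal R$. So $\hat f$ is well defined and continuous. It still satisfies \eqref{eq:bdry}, because a point of $m_i$ with $s\in I$ has $\varrho\le R_i(s)-r_i(s)<-\eta$.

By Lemma \ref{lem:fan} and compactness, applied over each of the finitely many edges that meet $I$, there is $\lambda>0$ such that
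\[
\widetilde J\bigl(s,\max(\hat\varrho,0)\bigr)^2\le J(s,\varrho)^2-2\lambda
\]
on $\mathcal R$ for all small $\varepsilon$. Next, $d\hat\varrho=(1-A)\,d\varrho+B\,ds$, where
\[
A=2\varepsilon\chi^2(\varrho_1-\varrho)\in[0,1),\qquad B=2\varepsilon\chi\chi'(\varrho_1-\varrho)^2 .
\]
Where $A=0$ we also have $B=0$. Where $A>0$, convexity of the square gives
\[
d\hat\varrho^{\,2}\le(1-A)\,d\varrho^2+\frac{B^2}A\,ds^2,\qquad\frac{B^2}A=2\varepsilon(\chi')^2(\varrho_1-\varrho)^3 .
\]
The last quantity is at most $\lambda$ when $\varepsilon$ is small. So on $\mathcal R$ the pull-back of the metric of $Y$ by $\hat f$ is at most
\[
(1-A)\,d\varrho^2+(J^2-\lambda)\,ds^2 .
\]
As in Proposition \ref{prop:dom}, it follows that $\hat f$ is $1$-Lipschitz. Since $A$ is bounded below by a positive constant near $x$, we have $\Lip_x(\hat f)<1$.\qed

\end{document}
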